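\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\id{\operatorname{id}}
\def\Fix{\operatorname{Fix}}
\def\im{\operatorname{im}}

\begin{document}

\title[Compact symplectic realizations]{Compact symplectic realizations of the zero Poisson structure on $S^2$ and $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-sphere and the three-sphere, with the zero Poisson structure, admit compact symplectic realizations. In other words, there are closed symplectic manifolds which fibre over these spheres with coisotropic fibres. We first show that it suffices to find a regular fibre of a Poisson commuting map which is homotopy equivalent to its complement. The group law of $S^3$ reduces this to a homological problem, one prime at a time. We solve that problem with Donaldson hypersurfaces in manifolds with overtwisted concave boundary, chosen so that they and their monodromy preserve a prescribed coisotropic submanifold.
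\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A symplectic manifold $(X,\omega)$ is said to realize a Poisson manifold $(M,\pi)$ when it comes with a surjective Poisson submersion $\mu:X\to M$. Such symplectic realizations always exist, by theorems of Karasev and Weinstein \cite{Ka,We} (see also \cite{CM}). Global conditions on $\mu$ are much more restrictive. Crainic and Fernandes \cite{CF} characterized integrable Poisson manifolds by the existence of a \emph{complete} realization. Every \emph{proper} realization is complete, but for proper realizations no such characterization is known.

The difficulty is already present when $\pi=0$. A realization is then a submersion with coisotropic fibres, and $T^*M\to M$ is a complete one. If $M$ is closed, a proper realization is a closed symplectic manifold fibred over $M$ by coisotropic submanifolds. In the smallest possible dimension, $\dim X=2\dim M$, the fibres are Lagrangian and $M$ is an integral affine manifold \cite{Du}. This excludes $M=S^2$. Lagrangian fibrations over $S^2$ do exist, for instance on K3 surfaces, but they have singular fibres. In larger dimensions the argument gives nothing, and one is led to the following question (see Crainic, Fernandes and M\u{a}rcu\c{t} \cite[Chapter 12]{CFM}): does $(S^2,0)$ have a proper symplectic realization?

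We show that it does. Our main result (Theorem \ref{thm:main}) is the following.
\begin{quote}
\emph{There is a closed symplectic manifold $X$ with a submersion $X\to S^3$ all of whose fibres are coisotropic.}
\end{quote}
Composing with the Hopf map gives a compact realization of $(S^2,0)$. To our knowledge, these are the first compact realizations of the zero Poisson structure on closed simply connected manifolds of positive dimension.

The proof rests on two bodies of earlier work. The first is the theorem of Eliashberg and Murphy \cite{EM} on Liouville cobordisms. It allows surgery on a symplectic manifold, at the price of a concave boundary. The second is the asymptotically holomorphic theory of Donaldson, Auroux and Mohsen \cite{D1,D2,Au,Mo}, which brings us back to closed manifolds.

Several further ideas are borrowed. Fine and Panov \cite{FP} used Donaldson hypersurfaces to get rid of isolated singularities. The behaviour of such hypersurfaces along a contact boundary was studied by Presas \cite{Pr}, and our way of closing them up is suggested by Giroux's open books \cite{Gi}. Sections concentrated along an isotropic submanifold come from Auroux, Gayet and Mohsen \cite{AGM}. To kill fundamental groups we use Gompf's symplectic sum \cite{Go}, in a pattern modelled on Schoen's fibre products \cite{Sc}.

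The paper is organized as follows. Section \ref{sec:general} reduces the theorem to the construction, for each prime $p$, of a Poisson commuting map to $S^3$ which is a fibration as far as mod $p$ cohomology can tell. Section \ref{sec:cap} builds a $14$-dimensional manifold with concave boundary whose cohomology in low degrees is that of $S^3\times T^3\times\CP^\infty$. Section \ref{sec:hyp} explains how to cut such a manifold by hypersurfaces without losing a given coisotropic submanifold. After two cuts, the unwanted homology is vanishing homology, and Section \ref{sec:mono} finds a monodromy which fixes none of it. The pieces are assembled in Section \ref{sec:final}. The facts that we need about asymptotically holomorphic sections are collected in Appendix \ref{app}.

Homology and cohomology have coefficients in $\F_p$ unless others are indicated.

\section{General results}\label{sec:general}

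In this section we replace the existence of a realization by successively weaker conditions.

\subsection{From one fibre to all fibres}

A smooth map $g$ from a symplectic manifold to a manifold is \emph{involutive} if any two functions pulled back by $g$ Poisson commute. This condition is local. It is preserved by products, and by composing $g$ with any smooth map of the target. A realization of the zero Poisson structure is a surjective involutive submersion.

Let $X$ be closed and let $y$ be a regular value of $g:X\to S^3$. Let $W$ be the complement of the preimage of a small open ball about $y$, and let $C\subset\partial W$ be a fibre over the boundary of that ball. We call $(W,C)$ the \emph{pair of $g$ at $y$}.

\begin{prop}\label{prop:one}
Let $X$ be a closed symplectic manifold of dimension at least $6$, and let $g:X\to S^3$ be involutive. Suppose that, at some regular value, $W$ and $C$ are simply connected and $H_*(W,C;\Z)=0$. Then there is an involutive submersion $X\times T^4\to S^3$.
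\end{prop}

\begin{proof}
Write points of $S^3$ as $(e^{i\theta_1}\cos r,e^{i\theta_2}\sin r)$, and let $T^2$ act by translating $\theta=(\theta_1,\theta_2)$. After a diffeomorphism of $S^3$, all critical values of $g$ lie inside a small cylinder
\[B=\{|r-\pi/4|\le\delta,\ |\theta|\le\delta\},\]
and we may take $W=g^{-1}(B)$. This is a simply connected $h$-cobordism between the preimages of the bottom and top discs of $B$, and it is a product along its side. By the relative $h$-cobordism theorem, there is a function $f:W\to[\pi/4-\delta,\pi/4+\delta]$ without critical points which equals $r\circ g$ near $\partial W$.

Let $\chi$ be a function on $S^3$ which vanishes near $B$ and equals $1$ outside a slightly larger cylinder. Let $c:S^3\to S^3$ be given by $c(r,\theta)=(r,\chi\theta)$ on that cylinder and by the identity elsewhere. Define $F:X\to S^3$ by
\[F=c\circ g\ \text{ off }W,\qquad F=(f,0)\ \text{ on }W.\]
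Then $F$ is smooth. It is involutive, because near $W$ it takes values in a curve.

Let $\varpi:T^4\to T^2$ be a linear Lagrangian fibration, and put
\[\mu(x,y)=\varpi(y)\cdot F(x).\]
This map is involutive. Where $0<r\circ F<\pi/2$, the function $r\circ F$ has no critical points, and the variable $y$ supplies both $\theta$-directions. Near the remaining points $F=g$ is a submersion. So $\mu$ is a submersion.
\end{proof}

\subsection{Convolution}

We regard $S^3$ as a group, with unit $1$. The \emph{convolution} of two maps $g_i:X_i\to S^3$ is
\[g_1*g_2:X_1\times X_2\to S^3,\qquad (x_1,x_2)\mapsto g_1(x_1)g_2(x_2).\]
It is involutive if $g_1$ and $g_2$ are.

\begin{defn}
A continuous map $g$ from a compact manifold, possibly with boundary, to $S^3$ is an \emph{$\F_p$-fibration} if all the sheaves $R^jg_*\F_p$ are locally constant, and hence constant.
\end{defn}

Suppose that an open subset of $X$ has a proper submersion $\pi$ onto an open $3$-ball. Let $c$ be a smooth map from this ball to $S^3$ which sends a smaller open ball diffeomorphically onto $S^3\setminus\{1\}$ and everything else to $1$. The \emph{collapse} of $\pi$ is $c\circ\pi$, extended to $X$ by the constant $1$. It is involutive if $\pi$ is. In particular, any map $g:X\to S^3$ can be collapsed at a regular value, without changing its pair $(W,C)$.

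\begin{lem}\label{lem:conv}
\begin{enumerate}
\item If $g$ is an $\F_p$-fibration, then $H_*(W,C)=0$ at every regular value. For a collapse, the converse holds.
\item If $g_1$ is an $\F_p$-fibration, then so are $g_1*g_2$ and $g_2*g_1$, for any $g_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (1) follows from the Leray spectral sequence over a closed ball. A collapse is a fibre bundle over $S^3\setminus\{1\}$. Its stalk at $1$ is $H^*(W)$, and the map to nearby stalks is restriction to $H^*(C)$. This gives the converse.

For (2), factor $g_1*g_2$ as $g_1\times\id$, followed by the homeomorphism $(a,x)\mapsto(ag_2(x),x)$ of $S^3\times X_2$, followed by the projection to $S^3$. The direct images of $\F_p$ under the first two maps are constant sheaves. The direct images of constant sheaves under the projection are constant. Now apply the Leray spectral sequence. The other order is the same.
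\end{proof}

\begin{prop}\label{prop:primes}
Suppose that for each prime $p$ there is a closed simply connected symplectic manifold $X_p$ with an involutive $\F_p$-fibration $g_p:X_p\to S^3$. Then $(S^3,0)$ has a compact symplectic realization.
\end{prop}

\begin{proof}
At a regular value of $g_2$, the finitely generated group $H_*(W,C;\Z)$ is finite, since the homology mod $2$ vanishes. So the collapse of $g_2$ is an $\F_p$-fibration for all but finitely many $p$. Convolve it with the maps $g_p$ for the remaining primes, and collapse again. By Lemma \ref{lem:conv}, we obtain an involutive collapse $g:X\to S^3$ which is an $\F_p$-fibration for every $p$, with $X$ simply connected. Its pair satisfies $H_*(W,C;\Z)=0$. Moreover $W$ is simply connected, because $C$ has codimension $3$. In particular $C$ is connected.

Consider $g*g$. Any $y\ne1$ is a regular value. As before, its pair $(W',C')$ has $H_*(W',C';\Z)=0$ and $\pi_1(W')=1$. Divide $S^3$ into two balls, one around $1$ and one around $y$, and divide the fibre over $y$ according to the position of $g(x_1)$. This gives
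\[C'\cong(W\times C)\cup_{C\times C\times S^2}(C\times W).\]
Each factor $\pi_1(C)$ dies in one of the two halves, so $C'$ is simply connected by van Kampen's theorem. Proposition \ref{prop:one} now applies to $g*g$.
\end{proof}

\subsection{Marked manifolds}

Our involutive maps will come from the following structure. Let $O=\text{(ball)}\times T^3$ be a neighbourhood of the zero section of $T^*T^3$. We allow ourselves to shrink it.

\begin{defn}
A symplectic manifold $M$ is \emph{marked} by a closed symplectic manifold $Z$ if an open subset of its interior is identified symplectically with $O\times Z$. The coisotropic submanifold $T^3\times Z$ is the \emph{core}. A map is \emph{marked} if the preimage of the core is the core, and near it the map is the product of $\id_O$ with a map of the second factors. We write $g_M:M\to S^3$ for the collapse of the projection from $O\times Z$ to the ball. It is involutive.
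\end{defn}

\begin{lem}\label{lem:count}
Let $D$ be closed and marked, with core $C$. If $H^*(D)\to H^*(C)$ is onto and $\dim H^*(D)=2\dim H^*(C)$, then $g_D$ is an $\F_p$-fibration.
\end{lem}

\begin{proof}
The Gysin map $H^{*-3}(C)\to H^*(D)$ is dual to restriction, so it is injective. Hence $\dim H^*(D\setminus C)=\dim H^*(C)$. Restriction from $D\setminus C$ to a parallel copy of $C$ is onto, so it is bijective. Apply Lemma \ref{lem:conv}(1).
\end{proof}

The manifolds $D$ that we can construct are not simply connected. The next proposition deals with this.

\begin{prop}\label{prop:sum}
Let $D$ and $\widehat A$ be closed connected marked symplectic manifolds, and let $D\times\text{\rm(disc)}\to\widehat A$ be a marked symplectic embedding of codimension zero. Suppose that $g_D$ is an $\F_p$-fibration and that $\widehat A\setminus D$ is simply connected. Then there is a closed simply connected symplectic manifold $X_p$ with an involutive $\F_p$-fibration to $S^3$.
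\end{prop}

\begin{proof}
Let $A^\circ$ be the complement of a thin tubular neighbourhood of $D$ in $\widehat A$. Form the symplectic sum of $D\times\widehat A$ and $\widehat A\times D$ along $D\times D$:
\[X_p=(D\times A^\circ)\cup_{D\times D\times S^1}(A^\circ\times D).\]
It is simply connected by van Kampen's theorem. Near $D$, the map $g_{\widehat A}$ is pulled back from $g_D$. So $g_D*g_{\widehat A}$ and $g_{\widehat A}*g_D$ agree on the neck, and they define an involutive map on $X_p$. By Lemma \ref{lem:conv}(2), it is an $\F_p$-fibration on each half and on their intersection. The Mayer--Vietoris sequence of direct image sheaves shows that it is one on $X_p$.
\end{proof}

From now on we fix $p$. It remains to construct $D$ and $\widehat A$.

\section{A cap with small cohomology}\label{sec:cap}

In this section we construct the ambient manifold from which everything else is cut out.

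By a \emph{cap} we mean a compact connected symplectic manifold $M$ with the following data and properties. Its boundary, possibly empty, is a union of concave contact spheres. It is marked by a connected K\"ahler manifold $Z$. It carries a Hermitian line bundle $L$ with a connection of curvature $-2\pi i\omega$, whose holonomy along the tori $T^3\times\{z\}$ of the core is trivial. We put $h=c_1(L)$.

\subsection{Adjusting the Chern classes}

Surgery cannot kill a homology class on which a Chern class is nonzero. So we first arrange that $c_1$ and $c_2$ are multiples of $h$ and $h^2$.

\begin{lem}\label{lem:start}
There is a closed $14$-dimensional cap $N_0$, marked by a projective fourfold $Z_0$, with the following properties.
\begin{enumerate}
\item $Z_0$ is simply connected, $H^2(Z_0;\Z)=\Z h$, $H^3(Z_0)=0$, and $h^4[Z_0]$ is prime to $p$.
\item $\pi_1(N_0)=\Z^6$, and there are $\alpha_1,\alpha_2,\alpha_3\in H^1(N_0;\Z)$ which restrict to a basis of $H^1(T^3;\Z)$.
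\item $c_1(N_0)\in\Z h$ and $c_2(N_0)\in\Z h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an elliptic curve and let $P=E^3\times\CP^4$. Let $\Theta$ be the product principal polarization of $E^3$, with section $\vartheta$, and let $H$ be the hyperplane class. Choose a product of three circles $T^3\subset E^3$ on which $\vartheta\neq0$. It is Lagrangian.

Fix a prime $\ell\ne p$, and put $n=2(\ell^2-1)$ and $h=n\Theta+H$. Choose $20(\ell^2-1)$ signs $j_i=\pm1$ with $\sum j_i=10(\ell+1)$. Both signs occur, so there are integers $b_i\ge1$ with $\sum b_ij_i=10$. The line bundles
\[L_i=b_ih-j_i\Theta=a_i\Theta+b_iH,\qquad a_i=nb_i-j_i,\]
are very ample. Take sections $\beta_i=\vartheta^{\ell a_i}\sigma_i+\gamma_i$ of $L_i^{\ell}$. Here $\sigma_i$ is a generic form of degree $\ell b_i$ on $\CP^4$, and $\gamma_i$ is generic and very small. Put
\[N_0=\{w_i^\ell=\beta_i\ \text{for all }i\}\subset\textstyle\bigoplus L_i,\qquad
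Z_0=\{w_i^\ell=\sigma_i\ \text{for all }i\}\subset\bigoplus\mathcal O(b_i).\]

These are smooth iterated cyclic covers of $P$ and of $\CP^4$, branched along ample divisors. At each step the branch divisor is ample both upstairs and downstairs. So the Lefschetz theorem shows that $\pi_1$ and $H_2(\,\cdot\,;\Z)$ do not change. As $\ell\neq p$, the new cohomology at each step is the compactly supported cohomology of a local system on the affine complement of the branch divisor. It vanishes below the middle degree. This gives (1) and (2).

Stably, $TN_0=TP+\sum(L_i-L_i^\ell)$. Hence
\[c_1=5H-(\ell-1)\sum L_i,\qquad c_1^2-2c_2=5H^2-(\ell^2-1)\sum c_1(L_i)^2.\]
Substitute $H=h-n\Theta$. The coefficients of $\Theta$, $h\Theta$ and $\Theta^2$ are
\[-5n+(\ell-1)\sum j_i,\qquad-10n+2(\ell^2-1)\sum b_ij_i,\qquad5n^2-(\ell^2-1)\sum j_i^2,\]
and all three vanish. The computation takes place in the torsion-free ring $H^*(P;\Z)$, where $h^2$ is primitive. This gives (3).

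It remains to produce the marking. Give $\Theta$ a Hermitian metric with $|\vartheta|=1$ near $T^3$, and give the $L_i$ product metrics. Let $\omega_P$ be a product K\"ahler form in the class $h$. For small $\delta>0$, the form $\omega_P+\delta\, i\partial\bar\partial\sum|w_i|^2$ is K\"ahler on any given bounded part of $\bigoplus L_i$. Over a neighbourhood $O$ of $T^3$ it is a product form. There $N_0$ tends to $O\times Z_0$ as the $\gamma_i$ tend to $0$. Cutting off the $\gamma_i$ near $T^3$ therefore gives an isotopic symplectic submanifold marked by $Z_0$. Finally, twist $L$ by a flat bundle from $E^3$ to make its holonomy along $T^3$ trivial.
\end{proof}

\subsection{Surgery}

We use the following consequence of \cite[Theorem 1.1]{EM} and \cite{BEM}. Consider a connected almost complex cobordism of dimension greater than $4$, with both ends nonempty, and with a compatible contact structure on its positive end. Then it has a Liouville structure which induces that contact structure on the positive end and an overtwisted one on the negative end.

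\begin{lem}\label{lem:surgery}
Let $M$ be a $14$-dimensional cap. Let $f:S^j\to M$, $1\le j\le5$, be a sphere in a given open subset of the interior, disjoint from the core. Suppose that $f^*h=0$, and let $t$ be a complex trivialization of $f^*TM$. Then one can replace a neighbourhood $\Omega$ of a homotopic embedded sphere in that open set, so as to obtain a cap
\[M'\simeq(M\setminus\Omega)\cup_fD^{j+1}.\]
The complex bundle $TM'$ is obtained by extending $t$ over the cell.
\end{lem}

\begin{proof}
By Gromov's $h$-principle for subcritical isotropic embeddings \cite{EMi}, we may take $f$ to be an isotropic embedding with trivial symplectic normal bundle. It has a Liouville neighbourhood $(\Omega,\lambda)$ in $T^*S^j\times\C^{7-j}$, with $\partial\Omega=S^j\times S^{13-j}$. If $j=1$, we first add small spirals to $f$ so that the holonomy of $L$ along it is trivial. Then in all cases $L|_\Omega$ is the trivial bundle with connection $d-2\pi i\lambda$.

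Attach a $(j+1)$-handle to the bottom of $\partial\Omega\times[0,1]$ along $S^j\times\{\mathrm{pt}\}$. The new bottom is a sphere. Since $\pi_jSO(13-j)\to\pi_jSO(14)$ is onto, we can choose the framing so that $t$ extends over the handle as a real trivialization. This extends the almost complex structure. Give the cobordism a Liouville structure as above. After scaling it down and inserting a piece of the symplectization of $\partial\Omega$, we can glue it in place of $\Omega$. The Liouville form extends $\lambda$, and so it extends $L$.
\end{proof}

\begin{prop}\label{prop:cap}
There is a $14$-dimensional cap $N_1$, marked by $Z_0$, with $\pi_1(N_1)=\Z^3$ and with the following property. In degrees at most $5$,
\[H^*(N_1)=\Lambda[\alpha_1,\alpha_2,\alpha_3,\eta]\otimes\F_p[h].\]
Here the $\alpha_j$ restrict to a basis of $H^1(T^3)$, and $\eta\in H^3$ is dual to the core.
\end{prop}

\begin{proof}
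Let $C$ be the core of $N_0$. The classes $\alpha_j$ and $h$ define a map $N_0\setminus C\to T^3\times\CP^\infty$ which is onto on homotopy groups. For $j=1,\dots,5$ in turn, we kill its kernel on $\pi_j$ by Lemma \ref{lem:surgery}. Removing $\Omega$ does not affect these degrees. As usual in surgery below the middle dimension, finitely many spheres suffice at each stage \cite[Chapter 1]{Wa}.

We need $f^*TM$ to be trivial for each such sphere. This is automatic for odd $j$. For $j=2,4$ it follows from the relations $c_1=ah$ and $c_2=bh^2$ of Lemma \ref{lem:start}, provided that they persist. A surgery on $S^j$ can create new cohomology of degree at most $4$ only in degree $j+1$. For $j=1$ it creates none, as we kill a basis of a direct summand of $\Z^6$. For $j=3$, the class $c_2-bh^2$ becomes a multiple of the class of the new cell. Changing $t$ by a generator of $\pi_3U(7)$ changes this multiple by $\pm1$, so we can make it zero.

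In the resulting cap, $H^*(N_1\setminus C)=\Lambda[\alpha_j]\otimes\F_p[h]$ in degrees at most $5$. These classes extend over $C$. So the Gysin sequence gives, for $i\le 5$,
\[0\to H^{i-3}(C)\to H^i(N_1)\to H^i(N_1\setminus C)\to0.\]
In degrees at most $2$, the monomials in the $\alpha_j$ and $h$ form a basis of $H^*(C)$. The statement follows.
\end{proof}

\section{Hypersurfaces adapted to a marking}\label{sec:hyp}

In this section we construct closed marked hypersurfaces in a cap. We add two exponentially large holomorphic terms to a Donaldson section. One keeps the zero set away from the boundary. The other makes it a product near the core.

Throughout, $k$ is large, norms refer to the metric $g_k=kg$, and constants do not depend on $k$. Error estimates include two derivatives. We refer to Appendix \ref{app} for terminology.

\subsection{The two extra terms}

Let $M$ be a cap of dimension $2m$, marked by $Z$. On a collar of $\partial M$, write $\omega=d(\phi\lambda_0)$, where $\lambda_0$ is a contact form and $\phi\ge1$ increases inwards. Take $J$ cylindrical there, so that $-d\phi\circ J=\phi\lambda_0$. The components of the collar are simply connected, so $L$ is trivial on it, with connection $d-2\pi i\phi\lambda_0$. Fix a level $\phi_0$ inside the collar. Then
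\[\rho=\exp\big(2\pi k(\phi_0-\phi)\big)\]
is a section of $L^k$ with $\bar\partial\rho=0$, and $\nabla\rho$ vanishes on the contact planes. We cut it off further inside, where it is exponentially small. If $M$ is closed, then $\rho=0$.

Next, for small $\varepsilon>0$, we identify a neighbourhood of $T^3$ in $O$ with
\[\{x\in(\C^*)^3:\ r<15\},\qquad r^2=\textstyle\sum_j(\log|x_j|)^2,\]
in such a way that the prequantum bundle has a holomorphic section of norm $\exp(-\varepsilon r^2)$. Let $U$ be the product of this set with $Z$, and take $J$ to be the product complex structure on $U$. We put $r=15$ outside $U$. Set
\[\kappa=\varepsilon k,\qquad q=\lceil10\kappa\rceil,\]
and let $\mathbf e$ be the $k$-th power of the section above, so that $|\mathbf e|=e^{-\kappa r^2}$. By making $\log|x_j|$ periodic, we can embed $U$ with its line bundle in a closed K\"ahler manifold. So Lemma \ref{lem:correct} lets us make asymptotically holomorphic sections holomorphic on $\{r<14\}$.

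Let $\mathcal T$ be the Hermitian space of Laurent polynomials
\[\tau=\sum_{|\nu_1|+|\nu_2|+|\nu_3|\le q}\tau_\nu x^\nu,\qquad\tau_\nu\in H^0(Z,L^k),\qquad
\|\tau\|^2=e^{2q+\kappa}\sum_\nu\|\tau_\nu\|_{L^2}^2.\]
Let $\psi$ be a cut-off function with bounded derivatives, equal to $1$ for $r\le12$ and to $0$ for $r\ge13$. We consider sections
\begin{equation}\label{eq:S}
S=u+\rho+\psi\,e^{9\kappa}(\sigma+\tau)\,\mathbf e.
\end{equation}
Here $u$ is bounded by a power of $k$ and is holomorphic on $\{r<14\}$, the section $\sigma\in H^0(Z,L^k)$ is uniformly bounded, and $\|\tau\|\le2$. Such an $S$ is holomorphic where $\psi=1$. Since $|x^\nu|\le e^{qr}$, it satisfies
\begin{align}
S&=e^{9\kappa}\big(\sigma+O(e^{-\kappa/3})\big)\mathbf e&&\text{for }r\le1,\label{eq:in}\\
S&=u+\rho+O(e^{-\kappa})&&\text{for }r\ge12.\label{eq:out}
\end{align}
We call $\tau$ \emph{tiny} if $\|\tau\|\le e^{-100\kappa}$. Its contribution to $S$ is then $O(e^{-\kappa})$ everywhere. In that case \eqref{eq:in} holds for $r\le5/2$, and \eqref{eq:out} holds for $r\ge4$.

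\begin{defn}
A section \eqref{eq:S} is \emph{admissible} if it vanishes transversally along a symplectic submanifold of the interior, and $|\sigma|+|\nabla\sigma|\ge k^{-7}$. It is \emph{good} if the following hold:
\begin{itemize}
\item $u$ is asymptotically holomorphic and uniformly transverse, both on $M$ and in the contact directions along $\{\phi=\phi_0\}$;
\item $\sigma$ is uniformly transverse;
\item $\tau$ is tiny and generic.
\end{itemize}
\end{defn}

Good sections exist, by (A1) and Lemma \ref{lem:correct}.

Let $S^\flat$ be obtained from $S$ by cutting off the error term in \eqref{eq:in}, so that $S^\flat=e^{9\kappa}\sigma\mathbf e$ for $r\le1/2$ and $S^\flat=S$ for $r\ge1$. This operation is linear. If $S$ is admissible, the error term is negligible compared with $k^{-7}$. So the zero set $M_S$ of $S^\flat$ is symplectic and is isotopic to that of $S$. It is marked by $Z_\sigma=\sigma^{-1}(0)$, and it is again a cap, now a closed one.

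Along a path of admissible sections, the pull-back of $\omega$ defines a symplectic parallel transport between the manifolds $M_S$. It is marked, because near the core the whole family is the product of $O$ with the family of the $Z_\sigma$.

\subsection{Topology of good hypersurfaces}

\begin{prop}\label{prop:good}
Let $S$ be a good section, and let $k$ be large.
\begin{enumerate}
\item $S$ is admissible.
\item Up to homotopy, $M$ is obtained from $M_S$ by attaching cells of dimension at least $m$.
\item If $m=7$ and $H_5(Z)=0$, then the map $H_3(Z_\sigma)\to H_6(M_S)$, $v\mapsto T^3\times v$, is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $\{r\le12\}$ the zero set is complex, and it is smooth by Bertini's theorem. On $\{r\ge12\}$ we have $\bar\partial S=O(k^{-1/2})$. We claim that there
\begin{equation}\label{eq:tr}
|S|+|\nabla S|\ge c>0.
\end{equation}
This is clear where $|\rho|\le k^{-1}$, since then $|\nabla\rho|=O(k^{-1/2})$. Suppose that $|\rho|\ge k^{-1}$ and that $|S|$ is small. Then $|\rho|=O(1)$, so the point lies within distance $O(k^{-1/2}\log k)$ of $\{\phi=\phi_0\}$. If $|u|$ is small, then $\nabla u$ is bounded below on the contact plane, where $\nabla\rho=0$. If $|u|$ is not small, then neither is $|\rho|$, and $|\nabla\rho|\ge c\sqrt k$ dominates $|\nabla u|$. This proves \eqref{eq:tr}, so the zero set is symplectic. It misses $\partial M$, where $\rho$ is exponentially large.

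(2) The function $f=-\log|S^\flat|$ is proper and bounded below on $M\setminus M_S$, and its gradient points inwards along $\partial M$. At a critical point, $|\partial S^\flat|=|\bar\partial S^\flat|$. We check that $d(\bar\partial S^\flat/S^\flat)=o(1)$ there.
\begin{itemize}
\item For $r\ge12$, this holds because \eqref{eq:tr} bounds $|S|$ below at the critical point.
\item For $1\le r\le12$, the section is holomorphic.
\item For $r\le1$, transversality of $\sigma$ bounds $|\sigma|$ below at the critical point, and we use \eqref{eq:in}.
\end{itemize}
By Lemma \ref{lem:hess}, a small Morse perturbation of $f$ has all indices at most $m$. Morse theory for $-f$ gives (2).

(3) Let $\Sigma=\{|S^\flat|\ge k\}$, a sublevel set of $f$ containing $\partial M$. The indices of $f$ are at most $7$, so $H_7(\Sigma)\to H_7(M\setminus M_S)$ is injective. The set $\Sigma$ is the disjoint union of a part in the collar and a part $\Sigma_0\subset U$ on which $\sigma\ne0$.

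Let $v'\in H_4(Z\setminus Z_\sigma)$ be the tube over $v$. By uniform transversality, it is represented in $\{|\sigma|\ge c\}$. So the tube over $T^3\times v$ is represented by $T^3\times v'$ in $\Sigma_0$. If $T^3\times v=0$, then this class vanishes in $M\setminus M_S$, and hence in $\Sigma_0$. Projecting $\Sigma_0$ to $T^3\times(Z\setminus Z_\sigma)$, we get $v'=0$. The exact sequence
\[H_5(Z)\to H_3(Z_\sigma)\to H_4(Z\setminus Z_\sigma)\]
then gives $v=0$.
\end{proof}

We apply this to $N_1$, with $k$ prime to $p$, and fix the result once and for all. It is a closed $12$-dimensional cap $N$, marked by a projective threefold $Z_1$, with core $C^+=T^3\times Z_1$. It has the same fundamental group as $N_1$, and the same cohomology in degrees at most $5$. Since $H_5(Z_0)=H^3(Z_0)=0$, part (3) applies. By Poincar\'e duality, intersection with $C^+$ followed by projection gives a surjection
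\begin{equation}\label{eq:onto}
H_6(N)\twoheadrightarrow H_3(Z_1).
\end{equation}

\section{Monodromy}\label{sec:mono}

In this section we cut $N$ once more, with a new large $k$ prime to $p$. We show that the marked monodromy of the resulting hypersurface contains an element with no fixed vector on the vanishing homology.

\subsection{The linear system}

Choose a pencil $(\sigma_0,\sigma_1)$ on $Z_1$ as in Lemma \ref{lem:sep}. Choose a Donaldson pencil $(s_0,s_1)$ on $N$ as in (A3), and make it holomorphic on $\{r<14\}$. Choose $\psi$ to be identically $0$ or identically $1$ near each critical ball. Carry out the modification of $s_1$ described in (A3) in the balls where $\psi=0$. Fix a small constant $\epsilon\neq0$ such that $s'=s_0+\epsilon s_1$ is uniformly transverse and has no zero in the critical balls.

Consider a section \eqref{eq:S} in which $u=as_0+bs_1$ with $k^{-3}\le|(a,b)|\le k^3$, and in which $|\sigma|+|\nabla\sigma|\ge k^{-7}$. By \eqref{eq:in}, \eqref{eq:out} and (A3), its zero set is symplectic away from its singular points. These lie either in the interior of $\{\psi=1,\ r\ge1\}$, or at critical points in the modified balls. In both cases, all these sections are holomorphic near the singular point, in a suitable chart and frame.

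Consider the affine space of sections
\[s_0+\lambda s'+\psi\,e^{9\kappa}(\sigma_0+\tau)\,\mathbf e,\qquad(\lambda,\tau)\in\C\times\mathcal T,\]
with the Hermitian norm given by $k^{-4}|\lambda|^2+\|\tau\|^2$. Let $S_0$ be a generic point extremely close to the origin, and let $\mathcal P$ be a closed ball of generic radius close to $1$ about $S_0$. The section $S_0$ is good. Put
\[Y=N_{S_0},\qquad Z_2=\sigma_0^{-1}(0),\qquad C=T^3\times Z_2\subset Y.\]
So $Y$ has dimension $10$, and $Z_2$ is a simply connected complex surface. Define
\[V=\ker\big(H_5(Y)\to H_5(N)\big),\qquad V_Z=\ker\big(H_2(Z_2)\to H_2(Z_1)\big).\]

\begin{lem}\label{lem:betti}
The Betti numbers of $Y$ in degrees $0,\dots,4$ are $1,3,4,5,7$. The subspace $V$ has codimension $8$, and $V_Z$ has codimension $1$. The intersection forms on $V$ and on $V_Z$ are nondegenerate.
\end{lem}

\begin{proof}
The dimensions follow from Propositions \ref{prop:cap} and \ref{prop:good}(2), and from the Lefschetz theorem. The space $V_Z$ is the annihilator of $h$, and $h^2[Z_2]$ is prime to $p$. So $V_Z$ is nondegenerate.

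The space $V$ is the annihilator of the classes
\[\eta h,\quad\eta\alpha_i\alpha_j,\qquad\text{and}\qquad\alpha_1\alpha_2\alpha_3h,\quad\alpha_ih^2.\]
On $Y$, the class $\eta$ is dual to $C$, and $\eta^2=0$. So the first four classes pair trivially with one another. They pair perfectly with the last four, again because $h^2[Z_2]\neq0$. Hence the span of the eight classes is nondegenerate, and so is $V$.
\end{proof}

Intersection with $C$, followed by projection to $Z_2$, defines a map $V\to V_Z$. It commutes with marked monodromies. Let $V_0$ be its kernel.

\subsection{Vanishing cycles away from the core}

\begin{prop}\label{prop:sweep}
The space $V_0$ is contained in the span of the vanishing cycles of members of $\mathcal P$ with a single node, transported to $Y$ along paths of smooth members of $\mathcal P$.
\end{prop}

\begin{proof}
The statement is topological, so in this proof we use the sections $S$ rather than $S^\flat$, and we write $Y=S_0^{-1}(0)$. Let
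\[\mathcal Y=\{(x,S)\in N\times\mathcal P:\ S(x)=0\}.\]
It is smooth, because at a singular point of a member, either $s'$ or the contribution of some $\tau$ is nonzero.

\emph{Step 1: $H_6(\mathcal Y,Y)$ is spanned by thimbles.} Where $\psi=1$, the space $\mathcal T$ generates $2$-jets and separates points. In the modified balls, the critical points are nondegenerate and have distinct values. It follows that the critical locus of $\mathcal Y\to\mathcal P$ is a complex manifold of dimension $\dim\mathcal P-1$, and that degenerate singularities form a subset of it of smaller dimension. Two different singular points of one member define non-proportional conormal vectors. So the members with more than one singular point also give a subset of smaller dimension.

As in \cite{AF}, consider the function $\|S-S_0\|^2$ on $\mathcal Y$. Its minimum is $Y$. Its other critical points are the points $(x,S)$ of the critical locus at which $S-S_0$ is normal to the hyperplane of sections vanishing at $x$. Since $S_0$ is generic, Sard's theorem shows that they are nondegenerate, and that at each of them $S$ has a single node.

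Near such a point, the projection has the form $(w,t)\mapsto(\sum_{j=1}^6w_j^2,\,t)$. The Hessian has index $6$ in the variables $w$. So the total index is at least $6$, and if it equals $6$, then the descending disc is a thimble. Extend this thimble to $S_0$ along a path of smooth members on which the distance is smaller. These extended thimbles span $H_6(\mathcal Y,Y)$.

\emph{Step 2: most of $N$ lifts to $\mathcal Y$.} Put
\[\Omega_1=\{1.9<r<5.1\},\qquad\Omega_2=\{r>4,\ |s'|>k^{-1}\},\qquad\Omega=\Omega_1\cup\Omega_2.\]
For $x\in\Omega_1$, let $\tau_x\in\mathcal T$ be the element of least norm such that $S_0+e^{9\kappa}\tau_x\mathbf e$ vanishes at $x$. One of the monomials $x_j^{\pm q}$ has modulus at least $e^{qr/\sqrt3}$ at $x$. Multiplying it by a peak section on $Z_1$, we get
\[\|\tau_x\|\le\mathrm{const}\cdot\exp\Big(\kappa\big[\max(0,r^2-9)+\tfrac12-10(r/\sqrt3-1)\big]\Big).\]
The bracket is convex in $r$, and it is negative at $r=1.9$ and at $r=5.1$. So $\tau_x$ is small.

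For $x\in\Omega_2$, the section $S_0+\lambda_xs'$ vanishes at $x$ for a unique $\lambda_x$, and $\lambda_x=O(k)$. This is also small in our norm. Combining the two solutions by a partition of unity gives a continuous section $\Omega\to\mathcal Y$ of the projection to $N$. It sends $x$ to $(x,S_0)$ whenever $x\in Y$.

\emph{Step 3: classes in $V_0$ bound in $\Omega$.} Let $Y_\infty$ be the zero set of $s'$, and let $B=Y\cap Y_\infty$. The intersection is transverse, and uniformly so on $\{r\ge4\}$. Hence $Y_\infty$ has a closed tubular neighbourhood $T$ such that $T\cap Y=T|_B$, and whose interior contains $\{r\ge5,\ |s'|\le k^{-1}\}$. Put
\[F_0=\{r\le2\},\qquad F_1=T\cap\{r\ge5\}.\]
These sets are disjoint, and their interiors cover $N\setminus\Omega$. By excision, a class $\Gamma\in H_6(N,Y)$ comes from $H_6(\Omega,\Omega\cap Y)$ if its images in the two groups $H_6\big(N,Y\cup(N\setminus F_i)\big)$ vanish.

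For $i=1$, the map factors through
\[H_6\big(N,Y\cup(N\setminus T)\big)=H_4(Y_\infty,B).\]
The restriction of $S_0$ to the $10$-manifold $Y_\infty$ is holomorphic for $r\le12$, and it is asymptotically holomorphic and uniformly transverse elsewhere. So the proof of Proposition \ref{prop:good}(2) shows that this group is zero.

For $i=0$, estimate \eqref{eq:in} shows that near $F_0$ the pair $(N,Y)$ is the product of a ball with $(C^+,C)$. Since $(Z_1,Z_2)$ is $2$-connected, the group is
\[H_3(C^+,C)=H_3(Z_1,Z_2).\]
Now let $v\in V_0$, and choose $\Gamma$ with $\partial\Gamma=v$. The image of $\Gamma$ in $H_3(Z_1,Z_2)$ has zero boundary, so it comes from $H_3(Z_1)$. By \eqref{eq:onto}, we can make this image zero by adding a class of $H_6(N)$ to $\Gamma$.

So $v$ is the boundary of a class in $H_6(\Omega,\Omega\cap Y)$. By Step 2 it is the boundary of a class in $H_6(\mathcal Y,Y)$, and Step 1 finishes the proof.
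\end{proof}

\subsection{Removing fixed vectors}

\begin{lem}\label{lem:lin}
Let $g$ be an isometry of a finite-dimensional vector space with a nondegenerate symmetric or skew form. Let $\Delta$ be a set of vectors $\delta$, each with an isometry $T_\delta(x)=x\pm\langle x,\delta\rangle\delta$. Then there is a product $w$ of the $T_\delta$ such that $\Delta\subset\im(gw-1)$.
\end{lem}

\begin{proof}
The subspace $\im(g-1)=\Fix(g)^\perp$ is $g$-invariant. Suppose that it does not contain $\delta$. Then it does not contain $g\delta$. The equation $gT_\delta x=x$ reads $(g-1)x=\mp\langle x,\delta\rangle g\delta$, so both sides vanish. Thus $\Fix(gT_\delta)=\Fix(g)\cap\delta^\perp$, which is strictly smaller than $\Fix(g)$. Replace $g$ by $gT_\delta$ and repeat.
\end{proof}

For later use, we want all our loops to lie in projective lines. Put
\[S_\infty=s'+\psi\,e^{9\kappa}(\sigma_1+\tau_\infty)\,\mathbf e,\]
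with $\tau_\infty$ tiny and generic. We use two kinds of loops of admissible sections.
\begin{itemize}
\item[(I)] Loops in the line through $S_0$ and $S_\infty$. By Lemma \ref{lem:sep}, every loop of smooth members of the pencil $(\sigma_0,\sigma_1)$ is homotopic to one along which $|\sigma|+|\nabla\sigma|>k^{-7}$. Near such a loop, only finitely many members of the line are singular, and we avoid them.
\item[(II)] A small circle about a member $S\in\mathcal P$ with a single node, in the line through $S$ and $S_\infty$. It is joined to $S_0$ by a path in, or very near, $\mathcal P$. Its monodromy acts on $H_5(Y)$ by a Picard--Lefschetz transformation $T_\delta$, and it acts trivially on $H_*(Z_2)$.
\end{itemize}

\begin{prop}\label{prop:mono}
There is a product $\varphi$ of monodromies of types {\rm(I)} and {\rm(II)} which has no nonzero fixed vector in $V$ or in $V_Z$.
\end{prop}

\begin{proof}
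The vanishing cycles of the Lefschetz pencil $(\sigma_0,\sigma_1)$ span $V_Z$. By Lemma \ref{lem:lin}, there is a monodromy $g$ of type (I) such that $g-1$ is invertible on $V_Z$. By Proposition \ref{prop:sweep} and Lemma \ref{lem:lin}, there is a product $w$ of monodromies of type (II) such that $\varphi=gw$ satisfies $V_0\subset(\varphi-1)V$. On $V_Z$, the map $\varphi$ acts as $g$. Since $V/V_0$ embeds equivariantly in $V_Z$, the map $\varphi-1$ is bijective on $V/V_0$. So it is onto on $V$, and hence bijective.
\end{proof}

\section{The realization}\label{sec:final}

In this section we construct the pair $D\subset\widehat A$ required by Proposition \ref{prop:sum}. The manifold $D$ will be the product of a circle with the mapping torus of $\varphi$.

\subsection{Closed families}

We first build some closed marked $12$-manifolds, which we call \emph{blocks}. Each block contains, as an open subset, the total space in $N\times G$ of a family of hypersurfaces $N_S$ with $S$ admissible. Here $G$ is a connected open subset of $\CP^1$.

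Proposition \ref{prop:mono} uses finitely many lines. For each of them, spanned by $S\in\mathcal P$ and $S_\infty$, we take the block
\[\{(x,[a:b])\in N\times\CP^1:\ aS^\flat(x)+bS_\infty^\flat(x)=0\},\]
with $G$ containing the loop that was used. This is a smooth symplectic submanifold, for the following reasons.
\begin{itemize}
\item For $r\le1$, it is exponentially close to the product of $O$ with the total space of the pencil $(\sigma_0,\sigma_1)$, which is cut out uniformly transversally.
\item In the rest of $\{\psi=1\}$ it is complex. It is smooth there because $\tau_\infty$ is generic.
\item Elsewhere the equation is holomorphic in $[a:b]$, and it satisfies $|\bar\partial_x|<|\partial_x|$ except at the critical points in the modified balls. Near those points it defines a smooth complex hypersurface in a tamed chart.
\end{itemize}
Topologically this block is a blow-up of $N$, so its fundamental group is generated by that of a fibre.

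One more block will kill $\pi_1(Y)$. Consider the $14$-dimensional cap $N\times\CP^1$, marked by $Z_1\times\CP^1$. Use Lemma \ref{lem:surgery} to kill its fundamental group, by surgeries away from $U\times\CP^1$ and from $N\times\{0\}$. The resulting cap does not depend on $k$. Keep the product almost complex structure near those two subsets. By (A1), it has a good section whose restriction to $N\times\{0\}$ is also good. The corresponding hypersurface is our last block, with $G$ a small disc about $0$. It is simply connected, by Proposition \ref{prop:good}(2).

Any two good sections on $N$ are joined by a path of admissible ones. To see this, apply (A2) and Lemma \ref{lem:correct} to $u$ and to $\sigma$, and choose a generic path of tiny $\tau$. So the fibres of the last block are marked symplectomorphic to $Y$.

In every block, the meridian of a fibre over $G$ is contractible in the complement of that fibre. Indeed, the block is marked by a smooth complex hypersurface $\mathcal Z\subset Z_1\times\CP^1$, and the meridian can be taken in a copy of $\mathcal Z$. The singular set of a fibre of $\mathcal Z\to\CP^1$ misses an ample divisor, namely the zero set of the derivative of the equation along $\CP^1$. So it is finite, and all fibres are reduced. The smooth fibres are simply connected. Hence the complement of one fibre in $\mathcal Z$ is simply connected.

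\begin{lem}\label{lem:A}
There is a closed marked symplectic $12$-manifold $A$ with an open subset which fibres over a connected open set $G_A\subset S^2$, such that:
\begin{enumerate}
\item the fibres are symplectic, parallel transport is marked, and over some disc the family is a symplectic product with fibre $Y$;
\item the complement of a fibre in $A$ is simply connected;
\item the monodromy of some loop $\gamma$ in $G_A$ acts as $\varphi$ on $H_*(Y)$ and on $H_*(Z_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each block, choose a small disc in $G$. Pull the family back by a self-map of this disc which is the identity near the boundary and is constant near the centre. Then add a large nonnegative $2$-form from the base, supported in the disc and positive wherever the family has changed. The result is symplectic. Here we use that the symplectic orientation of the block agrees with the fibred one, as can be checked near the core. The block is now a marked symplectic product near the central fibre.

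Identify this fibre with $Y$ by parallel transport along the chosen path of admissible sections. Let $A$ be the symplectic sum of $Y\times S^2$ with all the blocks, along distinct fibres. Then (1) and (3) hold by construction. For (2), apply van Kampen's theorem. The meridian of each block dies in that block, what remains is generated by $\pi_1(Y)$, and $\pi_1(Y)$ dies in the last block.
\end{proof}

\subsection{Proof of the main theorem}

Choose a point $y_1$ off $\gamma$ in the disc of Lemma \ref{lem:A}(1). Let $E(1)$ be the rational elliptic surface. Recall that the complement of a regular fibre $T^2$ in $E(1)$ is simply connected. Let $\widehat A$ be the symplectic sum of $A\times T^2$ and $Y\times E(1)$ along $Y_{y_1}\times T^2$. It is marked. Put
\[D=\{(a,t_1,t_2)\in A\times T^2:\ a\in Y_{\gamma(t_1)}\}\subset\widehat A.\]

The form of $A$ restricts to $D$ with rank $10$, and it is nondegenerate on the fibres of $D\to T^2$. So adding $dt_1\wedge dt_2$ makes $D$ symplectic. Near the core, the pair $(\widehat A,D)$ is the product of $O$ with the corresponding pair of marking manifolds. Both normal bundles are pulled back from $\gamma^*TS^2$, so they are compatibly trivial. Choose a symplectic tubular neighbourhood for the pair of marking manifolds, multiply it by $O$, and extend it by Moser's argument. This gives a marked symplectic embedding $D\times\text{(disc)}\to\widehat A$.

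\begin{prop}\label{prop:D}
The manifold $\widehat A\setminus D$ is simply connected, and $g_D$ is an $\F_p$-fibration.
\end{prop}

\begin{proof}
By van Kampen's theorem, $\widehat A$ is simply connected. Indeed, $\pi_1(T^2)$ dies in $Y\times(E(1)\setminus T^2)$, and $\pi_1(Y)$ dies in $(A\setminus Y_{y_1})\times T^2$. It remains to contract a meridian of $D$.

The slice $A\times\{(0,0)\}$ meets $D$ in the fibre over $\gamma(0)$. Take a disc in $G_A$ containing $\gamma(0)$ and $y_1$. The complement of its preimage in $A$ is simply connected, by Lemma \ref{lem:A}(2). So, within this slice, the meridian of $D$ is homotopic to the inverse of the meridian of $Y_{y_1}$. The latter dies in $E(1)\setminus T^2$.

For the second claim we apply Lemma \ref{lem:count}. The manifold $D$ is the product of a circle with a mapping torus. By the Wang sequence,
\[\dim H^*(D)=4\dim\Fix\big(\varphi|H_*(Y)\big).\]
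The map $\varphi$ comes from an isotopy of $Y$ in $N$. So it acts trivially on $H_j(Y)$ for $j\le4$, and hence for $j\ge6$ by duality. It also acts trivially on $H_5(Y)/V$. By Lemma \ref{lem:betti} and Proposition \ref{prop:mono},
\[\dim H^*(D)=4\big(2(1+3+4+5+7)+8\big)=192.\]

The core $C_D$ is the product of $T^3$, a circle, and a mapping torus of $Z_2$. By Proposition \ref{prop:mono}, the invariant cohomology of $Z_2$ is spanned by $1,h,h^2$. Hence
\[\dim H^*(C_D)=8\cdot4\cdot3=96.\]
The invariant classes $\alpha_j$ and $h$ extend from $Y$ to $D$. Together with $H^1(T^2)$, their restrictions generate the ring $H^*(C_D)$. So both hypotheses of Lemma \ref{lem:count} hold.
\end{proof}

Proposition \ref{prop:D} holds for every prime $p$. Propositions \ref{prop:sum} and \ref{prop:primes} now give our main result.

\begin{thm}\label{thm:main}
The zero Poisson structure on $S^3$ admits a compact symplectic realization.
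\end{thm}

Realizations of zero Poisson structures can be multiplied, and they can be composed with surjective submersions. Using the Hopf map, coverings and Lagrangian fibrations of tori, we obtain:

\begin{cor}
Let $M$ be the target of a surjective submersion from $(S^3)^a\times T^b$, for some $a,b\ge0$. Then $(M,0)$ admits a compact symplectic realization. This applies to $S^2$, to $\mathbb{RP}^2$, to all spherical space forms of dimension three, and to products of these.
\end{cor}

\begin{rem}
The dimension of our realization is large, and it depends on the number of primes that occur in the proof of Proposition \ref{prop:primes}. We do not know the smallest possible dimension. Nor do we know whether the zero Poisson structure on every closed manifold has a compact realization.
\end{rem}

\appendix

\section{Asymptotically holomorphic sections}\label{app}

Let $(M,\omega,J,g)$ be a compact almost K\"ahler manifold of dimension $2m$, with a prequantum bundle $L$. Norms refer to $g_k=kg$. A sequence of sections $s$ of $L^k$ is \emph{asymptotically holomorphic} if
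\[|\nabla^js|=O(1),\qquad|\nabla^j\bar\partial s|=O(k^{-1/2})\]
for all $j$ up to a fixed, sufficiently large order. It is \emph{uniformly transverse} if there is $c>0$ such that $\nabla s$ has a right inverse of norm at most $1/c$ wherever $|s|<c$. A zero set along which $|\bar\partial s|<|\partial s|$ is smooth and symplectic. We use the following known results, valid for large $k$.

\begin{itemize}
\item[(A1)] (Donaldson \cite{D1}, Mohsen \cite[\S1 and \S2.2]{Mo}.) There are asymptotically holomorphic sections which are uniformly transverse on $M$, and whose restrictions to finitely many given closed submanifolds are uniformly transverse. Along a real hypersurface $Q$, the estimate then holds for the derivative in the directions $TQ\cap JTQ$. The construction is local, so if $M$ has boundary it applies after adding an outer collar.

\item[(A2)] (Auroux \cite{Au}; see also \cite[\S3.2]{Mo}.) If $M$ is closed, any two asymptotically holomorphic, uniformly transverse sequences are joined by a path of such sequences.

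\item[(A3)] (Donaldson \cite{D2}; see also \cite[\S2]{AMP}.) If $M$ is closed, there are asymptotically holomorphic $s_0,s_1$ such that $s_0$, $(s_0,s_1)$ and $\partial(s_1/s_0)$ are uniformly transverse, the last away from the zeros of $s_0$. These conditions survive $C^2$-small perturbations. They yield $O(k^m)$ uniformly separated \emph{critical balls}, of a fixed small radius, on which $|s_0|\ge c$. Outside these balls, every $u=as_0+bs_1$ with $|(a,b)|=1$ satisfies $|u|+|\partial u|\ge c$.

In any critical ball, one can modify $s_1$ slightly so that $f=s_1/s_0$ has one critical point there and satisfies $|\bar\partial f|<|\partial f|$ at the other points. Near the critical point, $f$ is then a holomorphic Morse function in a chart tamed by $\omega$. The critical values can be made distinct. In a ball where $f$ is already holomorphic, it has a single nondegenerate critical point without modification.
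\end{itemize}

The first two lemmas below are variants of arguments in \cite{D1}.

\begin{lem}\label{lem:correct}
Suppose that an open set $U\subset M$, with $J$ and $L$, embeds in a closed prequantized K\"ahler manifold. Let $U'\subset U$ be relatively compact. Then an asymptotically holomorphic section can be made holomorphic on $U'$ by a correction which is supported in $U$, is linear in the section, and is $O(k^{-1/2})$ together with its derivatives.
\end{lem}

\begin{proof}
Multiplication by a fixed cut-off function preserves asymptotic holomorphicity. So we may work on the closed K\"ahler manifold, and cut off the correction afterwards. By the Bochner--Kodaira formula, the Laplacian $\square$ on $L^k$-valued $(0,1)$-forms is bounded below by a positive constant in the metric $g_k$. The associated quadratic estimate survives conjugation by $e^{-\delta d_k(x,\cdot)}$, for a small fixed $\delta>0$ and any point $x$. Volumes of $g_k$-balls grow polynomially. So $\square^{-1}\bar\partial s$ has $L^2$-norm $O(k^{-1/2})$ on every unit ball. Interior elliptic estimates bound $\bar\partial^*\square^{-1}\bar\partial s$ and its derivatives by $O(k^{-1/2})$. Subtract this section from $s$.
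\end{proof}

\begin{lem}\label{lem:hess}
Let $S$ be a section of $L^k$, and let $x$ be a critical point of $f=-\log|S|$ at which $|d(\bar\partial S/S)|<1$. Then the Hessian of $f$ at $x$ is positive definite on a subspace of dimension at least $m$.
\end{lem}

\begin{proof}
Put $\beta=\nabla S/S$. Then $d\beta=-2\pi ik\omega$ and $df\circ J=\operatorname{Im}\beta-2\operatorname{Im}\beta^{0,1}$. At a critical point, for $v\ne0$,
\begin{align*}
\operatorname{Hess}f(v,v)+\operatorname{Hess}f(Jv,Jv)&=-d(df\circ J)(v,Jv)\\
&=2\pi|v|^2+2\operatorname{Im}d\beta^{0,1}(v,Jv)>0.
\end{align*}
So a subspace on which the Hessian is nonpositive contains no complex line. It therefore has dimension at most $m$.
\end{proof}

\begin{lem}\label{lem:sep}
On a closed prequantized K\"ahler threefold, for large $k$, there is a holomorphic Lefschetz pencil $(\sigma_0,\sigma_1)$ of sections of $L^k$ which satisfies the estimates of {\rm(A3)} and has the following property. Every loop of smooth members based at $\sigma_0$ is homotopic to one along which $\sigma=a\sigma_0+b\sigma_1$, with $|(a,b)|=1$, satisfies $|\sigma|+|\nabla\sigma|>k^{-7}$.
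\end{lem}

\begin{proof}
Take a pencil from (A3), and make it holomorphic by Lemma \ref{lem:correct}. Replace $\sigma_1$ by $\sigma_1+\xi$, where $\xi$ is holomorphic and lies in an $L^2$-ball of small fixed radius. The $O(k^3)$ critical points $z_i$ persist. Their values $\lambda_i(\xi)$ are bounded holomorphic functions of $\xi$, with
\[d\lambda_i(\xi')=\xi'(z_i)/\sigma_0(z_i).\]
The points $z_i$ are uniformly separated, so peak sections give $\|d(\lambda_i-\lambda_j)\|\ge c$ for $i\ne j$.

By Cauchy's estimates, on the ball $\|\xi\|\le k^{-1}$ the function $\lambda_i-\lambda_j$ is uniformly bi-Lipschitz along the complex lines in a suitable direction. The ball has dimension $O(k^3)$. So the set where $|\lambda_i-\lambda_j|\le k^{-6}$ has relative volume $O(k^3\cdot k^2\cdot k^{-12})$. There are $O(k^6)$ pairs $(i,j)$. Hence, for some $\xi$, all critical values are more than $k^{-6}$ apart.

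Every loop can now be pushed off the disjoint discs of radius $k^{-6}/3$ about the critical values. The critical points are uniformly nondegenerate. So the members outside these discs satisfy $|\sigma|+|\nabla\sigma|\ge ck^{-6}$.
\end{proof}

\begin{thebibliography}{AMP}

\bibitem[AF]{AF} A. Andreotti, T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959).

\bibitem[Au]{Au} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. 7 (1997).

\bibitem[AGM]{AGM} D. Auroux, D. Gayet, J.-P. Mohsen, \emph{Symplectic hypersurfaces in the complement of an isotropic submanifold}, Math. Ann. 321 (2001).

\bibitem[AMP]{AMP} D. Auroux, V. Mu\~noz, F. Presas, \emph{Lagrangian submanifolds and Lefschetz pencils}, J. Symplectic Geom. 3 (2005); arXiv:math/0407126.

\bibitem[BEM]{BEM} M. S. Borman, Y. Eliashberg, E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015).

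\bibitem[CF]{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004).

\bibitem[CFM]{CFM} M. Crainic, R. L. Fernandes, I. M\u{a}rcu\c{t}, \emph{Lectures on Poisson Geometry}, Grad. Stud. Math. 217, AMS, 2021.

\bibitem[CM]{CM} M. Crainic, I. M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations}, J. Symplectic Geom. 9 (2011).

\bibitem[D1]{D1} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

\bibitem[D2]{D2} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999).

\bibitem[Du]{Du} J. J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[EMi]{EMi} Y. Eliashberg, N. Mishachenko, \emph{Introduction to the $h$-Principle}, Grad. Stud. Math. 48, AMS, 2002.

\bibitem[EM]{EM} Y. Eliashberg, E. Murphy, \emph{Making cobordisms symplectic}, J. Amer. Math. Soc. 36 (2023); arXiv:1504.06312.

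\bibitem[FP]{FP} J. Fine, D. Panov, \emph{Symplectic domination}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[Gi]{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), vol. II.

\bibitem[Go]{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem[Ka]{Ka} M. V. Karasev, \emph{Analogues of objects of the theory of Lie groups for nonlinear Poisson brackets}, Math. USSR-Izv. 28 (1987).

\bibitem[Mo]{Mo} J.-P. Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, Ann. Fac. Sci. Toulouse Math. 28 (2019); arXiv:1307.0837.

\bibitem[Pr]{Pr} F. Presas, \emph{Submanifolds of symplectic manifolds with contact border}, preprint, 2000.

\bibitem[Sc]{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

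\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, Academic Press, 1970.

\bibitem[We]{We} A. Weinstein, \emph{Symplectic groupoids and Poisson manifolds}, Bull. Amer. Math. Soc. 16 (1987).

\end{thebibliography}

\end{document}
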